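\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremM}{Theorem}
\renewcommand{\thetheoremM}{\Alph{theoremM}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{disclaimer}{Disclaimer}

\newcommand{\CC}{\mathbb C}
\newcommand{\fchar}{\mathfrak f}
\newcommand{\hchar}{\mathfrak h}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\EHilb}{EHilb}

\title[Equivariant Ehrhart series via divisible chains]{Equivariant Hilbert and Ehrhart series\\ via divisible chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

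\begin{document}

\begin{abstract}
D'Al\`i and Delucchi proved that, when a finite group acts translatively on a unimodular triangulation of a lattice polytope, the equivariant Ehrhart series has an effective numerator over $(1-t)^{d+1}$, with an effective flag refinement in the balanced case.

We give a short, self-contained proof that does not use Cohen--Macaulay rings. Both effectiveness claims follow from one lemma on simplicial chains with polynomial coefficients, proved by induction with a single short exact sequence. The argument applies to all Cohen--Macaulay complexes and identifies each coefficient of the numerator as the character of an explicit space of chains.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ehrhart series} of a lattice polytope $P$ counts the lattice points in the dilations of $P$. The \emph{Hilbert series} of a simplicial complex $\Sigma$ counts, by degree, the monomials whose support is a face of $\Sigma$. By a theorem of Betke and McMullen \cite{BM}, the two series agree when $\Sigma$ is a unimodular triangulation of $P$.

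If a finite group $G$ acts, each count can be replaced by a permutation character. This gives the equivariant Ehrhart series $\EE_\rho(P,t)$ of Stapledon \cite{Stapledon} and the equivariant Hilbert series $\EHilb_\rho(\CC[\Sigma],t)$, studied by Stembridge \cite{Stembridge} and by Adams and Reiner \cite{AR}. D'Al\`i and Delucchi \cite{DD} considered both series for \emph{translative} actions, namely those that preserve a proper coloring. Their main theorem, restated as Theorem~\ref{TMB} below, says that the resulting equivariant $h$-numbers are characters of genuine representations.

The proof in \cite{DD} treats the numbers $\hchar_k$ and their flag versions $\hchar_S$ separately. For $\hchar_k$, it builds an invariant linear system of parameters by the Kind--Kleinschmidt criterion. This system is a regular sequence by Reisner's theorem \cite{Reisner}, and an equivariant formula for Artinian reductions then applies. For $\hchar_S$, the proof combines Stanley's rank selection theorem \cite{StanleyBalanced} with a Lefschetz number formula.

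\medskip

The purpose of this paper is to replace all of these tools by one elementary lemma. Label vertices by linear forms, and call a chain with polynomial coefficients \emph{divisible} if the coefficient of every face is divisible by the labels of its vertices. Erasing one label enlarges the complex of divisible chains, and the quotient is a complex of the same kind on a link. Erasing all labels leaves the ordinary chain complex. So divisible chains inherit the vanishing of homology from the links (Lemma~\ref{lem:key}), and an Euler characteristic computation gives the following result. Notation is explained in Section~\ref{sec:setup}.

\begin{theoremM}[see Theorem~\ref{thm:effective} below]\label{TMA}
Let $\Sigma$ be a $d$-dimensional complex that is Cohen--Macaulay over $\CC$, with a proper coloring $\gamma\colon V(\Sigma)\to\Gamma\subseteq\mathbb Z_{>0}$ preserved by a finite group $G$. For $0\le k\le d+1$, the virtual character $\hchar^\Sigma_k$ is the character of the common kernel of the weighted boundary maps
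\begin{equation}\label{eq:weighted}
\partial^{(i)}[v_1,\dots,v_k]=\sum_{s=1}^k(-1)^{s-1}\gamma(v_s)^i\,[v_1,\dots,\widehat{v_s},\dots,v_k],
\qquad 0\le i\le d+1-k.
\end{equation}
If $|\Gamma|=d+1$, then $\hchar^\Sigma_S$ is the character of $\rH_{|S|-1}(\Sigma|_S)$ for every $S\subseteq\Gamma$.
\end{theoremM}

Here ``Cohen--Macaulay'' refers only to the homology of links, and we check this condition directly for triangulated polytopes. We thus recover the main theorem of \cite{DD} in full.

\begin{theoremM}[{\cite[Theorems B and 5.2]{DD}}; proved in Section~\ref{sub:main}]\label{TMB}
Let $P\subseteq\mathbb R^d$ be a $d$-dimensional polytope with vertices in a lattice $M$, and let $\Delta$ be a unimodular lattice triangulation of $P$. Suppose that a finite group $G$ acts through $\rho\colon G\to\operatorname{Aff}(M)$ and preserves $\Delta$. Then
\begin{equation}\label{eq:EBM}
\EE_\rho(P,t)=\EHilb_\rho(\CC[\Delta],t).
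\end{equation}
If the action on $\Delta$ is translative and $\gamma\colon V(\Delta)\to\Gamma$ is any invariant proper coloring, then
\begin{equation}\label{eq:main}
\EE_\rho(P,t)=\frac{\sum_{S\subseteq\Gamma}\hchar_S^\Delta\,t^{|S|}}{(1-t)^{|\Gamma|}}
=\frac{\sum_{k=0}^{d+1}\hchar_k^\Delta\,t^k}{(1-t)^{d+1}},
\end{equation}
and all $\hchar_k^\Delta$ are effective. The $\hchar_S^\Delta$ may fail to be effective in general, but they are all effective when $|\Gamma|=d+1$.
\end{theoremM}

Beyond linear algebra and the additivity of characters, the proof uses only the long exact homology sequence and the fact that simplicial homology depends only on homotopy type.

\medskip

Section~\ref{sec:setup} fixes notation and checks the condition on links. Section~\ref{sec:chains} proves the lemma on divisible chains. Theorem~\ref{TMA} is deduced in Section~\ref{sec:hilbert}, and Theorem~\ref{TMB} in Section~\ref{sec:ehrhart}.

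\begin{disclaimer}
Several ingredients come from earlier work. The bijection behind \eqref{eq:EBM} is due to Jochemko, Katth\"an and Reiner and appears in \cite{DD}; see \cite[Proposition 4.40]{StapledonNew} for a generalization. Weighting vertices by powers of their colors, and orienting faces by color, are both taken from \cite{DD}. The description of $\hchar_S$ by homology goes back to Stanley \cite{StanleyBalanced,StanleyActions}; see also \cite{AR,White}.

Weighted boundary maps belong to Kalai's theory of exterior shifting \cite{Kalai,Nevo}. For generic weights and the trivial group, the first claim of Theorem~\ref{TMA} can be derived from the fact that shifting preserves Cohen--Macaulayness. When all vertices are labeled, our complex is a strand of a Cartan-type complex over the exterior algebra (compare \cite{AAH}). It is also a relative of the chains with exterior coefficients used in rigidity theory \cite{TWW,AH}. Reduction to links underlies the short proofs of Reisner's theorem in \cite{Baggio,AY}, which use spectral sequences or double complexes. Our contribution is the induction in Lemma~\ref{lem:key}, together with the deduction of both effectiveness claims from it.
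\end{disclaimer}

\section{Simplicial complexes, triangulations and group actions}\label{sec:setup}

\subsection{Definitions}
Simplicial complexes are finite and contain the empty face. A geometric simplex is identified with its vertex set. The \emph{link} of a face $F\in\Sigma$ is
\[
\lk_\Sigma F=\{\tau\in\Sigma\mid \tau\cap F=\emptyset,\ \tau\cup F\in\Sigma\}.
\]
Homology has complex coefficients.

It is convenient to \emph{grade chains by the number of vertices}. For a vector space $W$, let $C_j(\Sigma;W)$ be the space of $W$-linear combinations of oriented faces $[v_1,\dots,v_j]$. With the usual boundary map $\partial$, this is the augmented chain complex, and
\[
H_j(C(\Sigma;W))=\rH_{j-1}(\Sigma)\otimes W .
\]

A $d$-dimensional complex $\Sigma$ is \emph{Cohen--Macaulay} (over $\CC$) if
\begin{equation}\label{eq:CM}
\rH_i(\lk_\Sigma F)=0\qquad\text{whenever } F\in\Sigma \text{ and } i+|F|<d .
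\end{equation}
This agrees with the definition in \cite{DD}, because complexes that satisfy the latter are pure. The next lemma is standard (see \cite[\S 63]{Munkres}).

\begin{lemma}\label{lem:ball}
Every triangulation $\Delta$ of a $d$-dimensional convex polytope $P$ satisfies \eqref{eq:CM}.
\end{lemma}

\begin{proof}
The case $F=\emptyset$ holds because $P$ is contractible. Otherwise, let $x$ be in the relative interior of $F$, and let $\Delta'$ be the subcomplex of faces not containing $F$. Projecting away from $x$ in each simplex containing $F$ deformation retracts $P\setminus\{x\}$ onto $\Delta'$. The relative chain complex of $(\Delta,\Delta')$ has basis $F\cup\tau$ with $\tau\in\lk_\Delta F$, so
\[
\rH_i(\lk_\Delta F)\cong H_{i+|F|}(P,P\setminus\{x\}).
\]
Since $P\setminus\{x\}$ is contractible or homotopy equivalent to $S^{d-1}$, this group vanishes for $i+|F|<d$.
\end{proof}

\subsection{Translative actions}
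Let a finite group $G$ act on $\Sigma$ by simplicial automorphisms. The action is \emph{translative} if $g\sigma=\sigma$ whenever $\sigma$ and $g\sigma$ lie in a common face. A coloring $\gamma\colon V(\Sigma)\to\Gamma$ is \emph{proper} if it is injective on each face, and \emph{invariant} if $\gamma(gv)=\gamma(v)$ for all $g$ and $v$. A translative action always has an invariant proper coloring: color each vertex by its orbit.

Fix such a coloring, and identify the finite set $\Gamma$ with a set of positive integers. Let $[\sigma]$ denote the face $\sigma$ oriented by increasing color. The natural action of $G$ on chains commutes with $\partial$ and satisfies $g[\sigma]=[g\sigma]$. For $S\subseteq\Gamma$, let $\Sigma|_S$ be the invariant subcomplex of faces with all colors in $S$.

\subsection{Characters}
A virtual character of $G$ is \emph{effective} if it is the character $\chi_W$ of a complex representation $W$, possibly zero. Let $\fchar_S^\Sigma$ be the permutation character on the faces with color set exactly $S$, and let $\fchar_{j-1}^\Sigma$ be the one on the faces with $j$ vertices. With $d=\dim\Sigma$, set
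\[
\hchar_S^\Sigma=\sum_{T\subseteq S}(-1)^{|S|-|T|}\,\fchar_T^\Sigma,
\qquad
\hchar_k^\Sigma=\sum_{j=0}^k(-1)^{k-j}\binom{d+1-j}{k-j}\fchar_{j-1}^\Sigma .
\]
Characters are additive on exact sequences. Hence, if a complex of representations $W_k\to\dots\to W_0\to0$ is exact at $W_j$ for all $j<k$, then
\begin{equation}\label{eq:euler}
\sum_{j=0}^k(-1)^{k-j}\chi_{W_j}\quad\text{is the character of }\ker(W_k\to W_{k-1}).
\end{equation}

\section{Divisible chains}\label{sec:chains}

No group appears in this section. Fix integers $k,r\ge0$ and a complex vector space $E$ of dimension $r+1$. Let $A_m$ be the space of homogeneous polynomial functions of degree $m$ on $E$, with $A_m=0$ for $m<0$.

\begin{definition}
A \emph{labeling} of $\Sigma$ is a family $\ell=(\ell_u)_{u\in U}$ of linear forms on $E$, indexed by a subset $U\subseteq V(\Sigma)$, such that any $r+1$ or fewer labeled vertices of a common face have linearly independent labels. For $\sigma\in\Sigma$, let $\ell_\sigma=\prod_{u\in\sigma\cap U}\ell_u$, a nonzero polynomial. The \emph{divisible chains} are the elements of
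\[
D_j(\Sigma,\ell)=\bigoplus_{|\sigma|=j}\ell_\sigma\,A_{k-|\sigma\cap U|}\cdot[\sigma]\ \subseteq\ C_j(\Sigma;A_k),
\]
where each face is given either orientation. They form a subcomplex $D(\Sigma,\ell)$, since $\ell_\tau$ divides $\ell_\sigma$ for $\tau\subseteq\sigma$.
\end{definition}

\begin{lemma}\label{lem:key}
Suppose that
\begin{equation}\label{eq:hyp}
\rH_i(\lk_\Sigma F)=0\qquad\text{for all } i\le k-2 \text{ and all } F\in\Sigma \text{ with } |F|\le r .
\end{equation}
Then $H_j(D(\Sigma,\ell))=0$ for every labeling $\ell$ and every $j<k$.
\end{lemma}

\begin{proof}
We keep $k$ fixed and use induction on $|U|$, for all $\Sigma$, $r$ and $E$ at once. Write $D=D(\Sigma,\ell)$.

Suppose first that $U=\emptyset$ or $r=0$. Then $D_j=C_j(\Sigma;A_k)$ for all $j\le k$. This is clear when $U=\emptyset$. When $r=0$ there is a single variable $y$, and $\ell_\sigma$ divides $y^k$ as long as $|\sigma|\le k$. In both cases the claim is \eqref{eq:hyp} for $F=\emptyset$.

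Now let $r\ge1$ and pick $v\in U$. Denote restriction to the hyperplane $\overline E=\ker\ell_v$ by a bar. We consider two complexes with fewer labels.
\begin{itemize}
\item $D'$ is the complex of divisible chains on $\Sigma$ after erasing the label of $v$.
\item $D''$ is the complex of divisible chains on $\lk_\Sigma v$, with $\overline E$ and $r-1$ in place of $E$ and $r$, and with labels $\overline{\ell}_u$ for $u\in U\cap V(\lk_\Sigma v)$.
\end{itemize}
The $\overline\ell_u$ do form a labeling, because forms that are independent together with $\ell_v$ remain independent on $\overline E$. Condition \eqref{eq:hyp} holds for $\lk_\Sigma v$ and $r-1$, because the link of $F$ in $\lk_\Sigma v$ is $\lk_\Sigma(F\cup\{v\})$. By induction, $H_j(D')=H_j(D'')=0$ for $j<k$.

Define $\pi\colon D'_j\to D''_{j-1}$ to be zero on the summands of faces not containing $v$, and set
\[
\pi\bigl(\ell_\tau\, q\,[v,\tau]\bigr)=\overline\ell_\tau\,\overline q\,[\tau]
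\qquad\text{for }\tau\in\lk_\Sigma v,\ q\in A_{k-|\tau\cap U|}.
\]
From $\partial[v,\tau]=[\tau]-[v,\partial\tau]$ we get $\pi\partial=-\partial\pi$. The map $\pi$ is onto, since every homogeneous polynomial on $\overline E$ extends to one on $E$. As $\overline\ell_\tau\neq0$, we have $\overline\ell_\tau\overline q=0$ if and only if $\ell_v$ divides $q$. This is exactly the condition that cuts out $D$ inside $D'$. We therefore have exact sequences
\[
0\longrightarrow D_j\longrightarrow D'_j\overset{\pi}{\longrightarrow}D''_{j-1}\longrightarrow0 .
\]
The associated long exact sequence contains $H_j(D'')\to H_j(D)\to H_j(D')$, and both outer terms vanish for $j<k$.
\end{proof}

\section{Equivariant Hilbert series under translative actions}\label{sec:hilbert}

Let $\rho$ be an action of a finite group $G$ on a $d$-dimensional complex $\Sigma$. The Stanley--Reisner ring $\CC[\Sigma]$ has a basis consisting of the monomials $\prod_{v\in\sigma}x_v^{a_v}$ with $\sigma\in\Sigma$ and all $a_v>0$. The coefficient of $t^m$ in $\EHilb_\rho(\CC[\Sigma],t)$ is the permutation character on those of degree $m$. In the rest of this section, $\gamma\colon V(\Sigma)\to\Gamma$ is an invariant proper coloring.

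\subsection{Rational expressions}
The following identities are known \cite{Stembridge,AR,DD}. We include the short count that proves them.

\begin{proposition}\label{prop:rational}
We have
\[
\EHilb_\rho(\CC[\Sigma],t)=\frac{\sum_{S\subseteq\Gamma}\hchar_S^\Sigma\,t^{|S|}}{(1-t)^{|\Gamma|}}
=\frac{\sum_{k=0}^{d+1}\hchar_k^\Sigma\,t^k}{(1-t)^{d+1}} .
\]
\end{proposition}

\begin{proof}
A basis monomial amounts to a face $\sigma$ together with a positive exponent for each color in $\gamma(\sigma)$. The group moves $\sigma$ and fixes these exponents. Thus
\[
\EHilb_\rho(\CC[\Sigma],t)=\sum_{T\subseteq\Gamma}\fchar_T^\Sigma\Bigl(\frac{t}{1-t}\Bigr)^{|T|}
=\sum_{j=0}^{d+1}\fchar_{j-1}^\Sigma\Bigl(\frac{t}{1-t}\Bigr)^{j}.
\]
Now clear denominators in the two sums, using respectively
\begin{align*}
t^{|T|}(1-t)^{|\Gamma|-|T|}&=\sum_{T\subseteq S\subseteq\Gamma}(-1)^{|S|-|T|}t^{|S|},\\
t^j(1-t)^{d+1-j}&=\sum_{k=j}^{d+1}(-1)^{k-j}\binom{d+1-j}{k-j}t^k.\qedhere
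\end{align*}
\end{proof}

\subsection{Effectiveness}

\begin{theorem}\label{thm:effective}
Suppose that $\Sigma$ is Cohen--Macaulay, and let $0\le k\le d+1$.
\begin{enumerate}
\item[(i)] $\hchar_k^\Sigma$ is the character of the common kernel of the maps $\partial^{(0)},\dots,\partial^{(d+1-k)}$ of \eqref{eq:weighted} on $C_k(\Sigma;\CC)$.
\item[(ii)] If $|\Gamma|=d+1$ and $S\subseteq\Gamma$ has $k$ elements, then $\hchar_S^\Sigma$ is the character of $\rH_{k-1}(\Sigma|_S)$.
\end{enumerate}
In particular, these virtual characters are effective.
\end{theorem}

\begin{proof}
Put $r=d+1-k$, so that \eqref{eq:CM} implies \eqref{eq:hyp}. Let $E$ be the space of polynomials $p(z)=y_0+y_1z+\dots+y_rz^r$. For a color $c$, let $e_c$ be the linear form $p\mapsto p(c)$. Any $r+1$ or fewer of the forms $e_c$ are linearly independent, by Lagrange interpolation. Since $\gamma$ is proper, $\ell_v=e_{\gamma(v)}$ defines a labeling of all vertices. By Lemma~\ref{lem:key}, the complex $D=D(\Sigma,\ell)$ is exact at $D_j$ for all $j<k$.

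(i) Let $G$ act trivially on the coefficients. Since $\ell_{g\sigma}=\ell_\sigma$, the complex $D$ is $G$-invariant, and $[\sigma]\otimes q\mapsto\ell_\sigma q\,[\sigma]$ is an equivariant isomorphism
\[
C_j(\Sigma;\CC)\otimes A_{k-j}\cong D_j .
\]
For $j\le k$ we have $\dim A_{k-j}=\binom{r+k-j}{k-j}=\binom{d+1-j}{k-j}$. Hence $D_j$ has character $\binom{d+1-j}{k-j}\fchar_{j-1}^\Sigma$, and \eqref{eq:euler} shows that $\hchar_k^\Sigma$ is the character of $\ker(D_k\to D_{k-1})$. Since $\ell_v=\sum_i\gamma(v)^iy_i$, the isomorphisms above turn $D_k\to D_{k-1}$ into the map $w\mapsto\sum_{i=0}^r\partial^{(i)}w\otimes y_i$ on $C_k(\Sigma;\CC)$. This identifies the kernel.

(ii) The set $\Gamma\setminus S$ has $r$ elements, so we may define
\[
L=\prod_{c\in S}e_c\in A_k,\qquad p=\prod_{c\in\Gamma\setminus S}(z-c)\in E .
\]
Note that $L(p)\ne0$. For $\sigma\in\Sigma|_S$, the polynomial $\ell_\sigma$ divides $L$. For any other face, $\ell_\sigma(p)=0$. Multiplying coefficients by $L$, and then evaluating them at $p$, therefore gives chain maps
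\[
C(\Sigma|_S;\CC)\longrightarrow D\longrightarrow C(\Sigma|_S;\CC)
\]
whose composite is multiplication by $L(p)$. So $C(\Sigma|_S;\CC)$ is also exact in all degrees $j<k$. It vanishes in degrees above $k$, and its term of degree $j$ has character $\sum_{T\subseteq S,\,|T|=j}\fchar_T^\Sigma$. The claim follows from \eqref{eq:euler}.
\end{proof}

\begin{remark}
For a given $k$, the proof uses only \eqref{eq:hyp} with $r=d+1-k$. This already holds for pure complexes satisfying Serre's condition $(S_k)$, that is, $\rH_i(\lk_\Sigma F)=0$ for $i<\min\{k-1,\dim\lk_\Sigma F\}$. So $\hchar_k^\Sigma$ is effective for these complexes as well. For the trivial group this is due to Murai and Terai \cite{MT}, and in the balanced case to White \cite{White}.
\end{remark}

\section{An application to equivariant Ehrhart series}\label{sec:ehrhart}

\subsection{The equivariant Ehrhart series}
Let $M$, $P$, $\Delta$ and $\rho$ be as in Theorem~\ref{TMB}. Unimodularity means that, for each face $\{v_0,\dots,v_s\}$ of $\Delta$, the vectors $v_1-v_0,\dots,v_s-v_0$ are a basis of the group of all vectors of $M$ in their linear span.

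For $m\ge1$, the group $G$ permutes $P\cap\frac1mM$. Equivalently, it permutes the lattice points of $mP\times\{m\}$ under the linear extension of $\rho$ to $M\oplus\mathbb Z$. Writing $\chi_{mP}$ for the permutation character, one defines
\[
\EE_\rho(P,t)=1+\sum_{m\ge1}\chi_{mP}\,t^m .
\]

\subsection{Main theorem}\label{sub:main}

\begin{proof}[Proof of Theorem~\ref{TMB}]
Each $x\in P$ can be written uniquely as $x=\sum_{i=0}^s\lambda_iv_i$, where $\{v_0,\dots,v_s\}$ is a face of $\Delta$ and the $\lambda_i$ are positive with sum $1$. For $m\ge1$ we have
\[
mx-mv_0=\sum_{i=1}^s m\lambda_i\,(v_i-v_0).
\]
By unimodularity, $mx\in M$ if and only if all $m\lambda_i$ are integers. Hence
\[
\prod_v x_v^{a_v}\longmapsto\frac1m\sum_v a_v\,v
\]
is a bijection from the basis monomials of degree $m$ in $\CC[\Delta]$ to $P\cap\frac1mM$. It is equivariant, because affine maps preserve convex combinations. This proves \eqref{eq:EBM}.

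Given an invariant proper coloring, \eqref{eq:main} now follows from Proposition~\ref{prop:rational}. By Lemma~\ref{lem:ball}, Theorem~\ref{thm:effective} applies to $\Delta$. So every $\hchar_k^\Delta$ is effective, and so is every $\hchar_S^\Delta$ when $|\Gamma|=d+1$. The example below shows that the last hypothesis cannot be dropped.
\end{proof}

\begin{example}
Let $P=[-2,2]$ be triangulated by unit intervals, let $G=\mathbb Z_2$ act by $x\mapsto-x$, and take $\gamma(v)=|v|+1$. No edge has color set $\{1,3\}$, so
\[
\hchar^\Delta_{\{1,3\}}=1-1-(1+\chi_{\sgn})=-1-\chi_{\sgn}
\]
is not effective. On the other hand, $\hchar^\Delta_1=1+2\chi_{\sgn}$. In agreement with Theorem~\ref{thm:effective}(i), this is the character of the space of vectors $(w_{-2},\dots,w_2)$ with $\sum_v w_v=\sum_v\gamma(v)w_v=0$.
\end{example}

\end{document}
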